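# Zero Sound of Fermi Gases with Arbitrary Spin beyond Mean Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero sound modes of a spin-$f$ Fermi gas with arbitrary scattering lengths $a_J$, beyond first order in the interaction. At any coupling, the Pauli principle restricts which spin-$S$ modes can be damped. If the forward scattering amplitude is nonzero and there is no density mode, at least $f+\frac12$ spin modes propagate. For large $f$ one of them has $S^2\ge(2\pi/\sqrt3-o(1))(2f+1)$, and this constant is optimal. In the dilute limit we obtain all Landau functions to second order. They fix the prefactor of each zero sound velocity, and the dispersion in a weak field at all wave numbers. The lowest $f+\frac12$ spin channels determine every $a_J$.

---

Fermionic atoms in an optical trap retain all $N=2f+1$ hyperfine components. They interact through scattering lengths $a_J$, with $J=0,2,\dots,2f-1$. Yip and Ho [1] classified the zero sound modes of such a gas by a spin $S$, and computed one Landau parameter for each $S$ to first order in $k_Fa_J$. They found no general pattern at large $f$. They also argued, by counting, that the modes in a magnetic field determine all the $a_J$.

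More is known in special cases. For spin $\frac12$ the second-order Landau function is classical [2], and Taillat and Kurkjian [3] showed that it changes the prefactor of the zero sound velocity. Second-order Landau functions are also known for SU($N$) gases [4] and for neutron–proton mixtures [5]. For spin $\frac32$, an SO(5) symmetry protects the degeneracy of the $S=1$ and $S=3$ modes [6]. Beyond perturbation theory, Mermin [7] showed that a spin-$\frac12$ Fermi liquid supports either density or spin zero sound.

This paper treats arbitrary $f$ and unequal $a_J$. We extend Mermin's alternative to every spin and find its sharp form at large $f$, Eqs. (12) and (19). We obtain the dilute dispersions one order beyond Ref. [1], Eqs. (15) and (22). We also prove that a minimal set of modes determines the scattering lengths.

As in Ref. [1], the gas is homogeneous, normal and collisionless, and the field is weak. We take as given Landau's theory at $T=0$ and, for the dilute results, the usual expansion in $k_Fa_J$. Thermal broadening and pairing are not included. They can mask a mode that lies very close to the particle–hole continuum.

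**(A)** *Zero magnetic field:* Expand the distortion of the Fermi surface in orthonormal spin tensors $t_{SM}$, with $0\le S\le 2f$. By spin rotation invariance, each component obeys its own equation [1],

$$\omega\nu=\xi\,(1+\hat F)\nu,\qquad \xi=qv_Fx. \tag{1}$$

Here $\nu$ depends on the direction $\mathbf n$ on the Fermi surface, and $x=\mathbf n\cdot\hat{\mathbf q}$. The operator $\hat F$ is an angular average, written $\langle\cdots\rangle$, with kernel $F^{(S)}(\theta)=\sum_lF^{(S)}_lP_l(\cos\theta)$. We use the density of states of one component as the unit.

We assume stability, $1+\hat F>0$. The kernel $A^{(S)}(\theta)$ of $\hat A=\hat F(1+\hat F)^{-1}$ is the scattering amplitude, which we take to be square integrable and continuous at $\theta=0$. The forward amplitudes $A_S=A^{(S)}(0)$ form a vector $A$.

Any invariant two-body spin operator can be written $\sum_SX_S\sum_Mt_{SM}\otimes t^\dagger_{SM}$, and its mean field multiplies rank $S$ by $X_S$. Exchanging the two outgoing spins sends the vector $X$ to $CX$, where

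$$C_{SS'}=\frac{2S'+1}{N}K_{SS'},\qquad K_{SS'}=-(-1)^{S+S'}N\,W(ffff;SS'), \tag{2}$$

and $W$ is the Racah coefficient [8]. We have $C^2=1$, $K_{SS'}=K_{S'S}$ and $K_{0S}=1$. Also $|K_{SS'}|\le1$, because $NW$ is, up to sign, an entry of an orthogonal recoupling matrix.

With $\Lambda_S=S(S+1)$, the function $K_{SS'}$ is a Racah polynomial of degree exactly $S$ in $\Lambda_{S'}$ [9]:

$$K_{SS'}=\sum_{k=0}^{\min(S,S')}\frac{(-1)^k}{k!^2}\prod_{j=0}^{k-1}\frac{(\Lambda_S-\Lambda_j)(\Lambda_{S'}-\Lambda_j)}{N^2-(j+1)^2}. \tag{3}$$

Its three-term recurrence gives $(\Lambda_S/N)(CX)_S=(CDX)_S$, where

$$(DX)_S=-\frac{b_{S+1}(X_{S+1}-X_S)-b_S(X_S-X_{S-1})}{N(2S+1)},\qquad b_S=\tfrac12S(N^2-S^2). \tag{4}$$

The Pauli principle makes the forward amplitude antisymmetric in the outgoing spins [7,10]. It is therefore a combination $2\sum_J\alpha_J\mathcal P_J$ of projectors on even pair spin $J$. With $\Sigma=\mathrm{diag}\,(-1)^S$, recoupling gives

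$$CA=-A,\qquad A=2\Sigma C\alpha,\qquad \alpha_J=0\ \text{ for odd }J. \tag{5}$$

Adding $CA=-A$ to $C\Sigma A=2\alpha$, we obtain

$$A_S+2\sum_{S'\ \rm even}C_{SS'}A_{S'}=2\alpha_S. \tag{6}$$

For odd $S$ these are $f+\frac12$ exact sum rules. For even $S$ they recover the couplings from the even channels alone. Related $6j$ identities occur in the nuclear shell model [11].

In the dilute gas let $\lambda_J=2k_Fa_J/\pi$, with $\lambda_J=0$ for odd $J$, and let $\epsilon=\max|\lambda_J|$. Expansions are at fixed $f$ and fixed ratios of the $a_J$. Define

$$G=2\Sigma C\lambda,\qquad Y=2\Sigma C(\lambda^2),\qquad Z=C(G^2), \tag{7}$$

where squares are taken entry by entry. The $G_S$ are the Landau parameters of Ref. [1].

Three vertex diagrams appear at second order. Each is a spin contraction times a momentum integral, and the integrals are those of the spin-$\frac12$ gas [2,3]. With $t=\sin(\theta/2)$, they are

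$$I(\theta)=1-\frac t2\ln\frac{1+t}{1-t},\qquad L(\theta)=\frac12+\frac{1-t^2}{4t}\ln\frac{1+t}{1-t}.$$

The particle–particle diagram is diagonal in $J$. After the vacuum part is absorbed into $a_J$, it adds $\lambda_J^2I$ to $\lambda_J$ and so contributes $YI$.

The direct particle–hole diagram is diagonal in $S$. It equals $-G_S^2$ times the normalized static Lindhard function of the momentum transfer. It contributes $-G_S^2$ to the amplitude and nothing to the Landau function.

The exchange diagram is minus the direct one with the outgoing legs interchanged. Its transfer is $2k_Ft$, so it contributes $+C(G^2)L$. Mass and residue corrections enter only at third order. Hence

$$F^{(S)}(\theta)=G_S+Y_SI(\theta)+Z_SL(\theta)+O(\epsilon^3), \tag{8}$$

$$A_S=G_S+Y_S+Z_S-G_S^2+O(\epsilon^3). \tag{9}$$

Eq. (9) satisfies $CA=-A$, since $Z-G^2=(C-1)G^2$. For equal $a_J$, Eq. (8) reduces to the SU($N$) result [4].

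To locate the modes, note that Eq. (1) is the eigenvalue problem of the self-adjoint operator $\mathcal H=(1+\hat F)^{1/2}\xi(1+\hat F)^{1/2}$. Its continuum is the range of $\xi$. By an undamped mode we mean an eigenvalue $\omega>0$ outside this range. For any $\omega>0$ outside the range, put

$$h=\frac{\omega}{\omega-\xi},\qquad \chi=\langle h\rangle,\qquad w=\frac h\chi,\qquad \hat A_w=w^{1/2}\hat A\,w^{1/2}. \tag{10}$$

Then $w$ is a probability density, and

$$\mathcal H-\omega=(1+\hat F)^{1/2}\,\omega\,(\hat A-h^{-1})\,(1+\hat F)^{1/2}. \tag{11}$$

Comparing the signatures of the two sides gives a counting rule, the Birman–Schwinger principle. *There is a mode at $\omega$ exactly when $\chi\hat A_w$ has the eigenvalue $1$. The number of modes beyond $\omega$, on the side away from the continuum, equals the number of its eigenvalues greater than $1$.* We now draw the consequences.

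**(i)** *Modes at any interaction strength:* The expectation of $\hat A_w$ in the unit vector $w^{1/2}$ is $\bar A=\langle w\hat Aw\rangle$. As $\omega\downarrow qv_F$, $\chi$ diverges logarithmically, and $w=O(1/\chi)$ outside any fixed cap around $\hat{\mathbf q}$. Thus $\bar A\to A_S$. By the counting rule, channel $S$ has an undamped mode whenever $A_S>0$. This is Mermin's criterion [7].

Suppose that $A\neq0$ and that there is no undamped density mode, so that $A_0\le0$. Let $n_+$ be the sum of $2S+1$ over the channels with $A_S>0$, and put $\|A\|=N^{-1}\sum_S(2S+1)|A_S|$.

The $S=0$ component of $CA=-A$ reads $\sum_S(2S+1)A_S=-NA_0\ge0$. The positive entries therefore carry at least half of $\|A\|$. Moreover, $CA=-A$ and $|K|\le1$ give $|A_S|\le\|A\|$. Together these yield $\|A\|\le2(n_+/N)\|A\|$, or

$$n_+\ge f+\tfrac12. \tag{12}$$

*Either the density mode propagates, or at least $f+\frac12$ spin modes $(S,M)$ do.* The inequality adapts an argument from Fourier sign uncertainty principles [12].

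**(ii)** *Velocities in the dilute limit:* Assume $G_S\ne0$ and write $A^{(S)}(\theta)=G_S+R(\theta)$. The second-order terms satisfy

$$|R(0)|+(\pi-\theta)^{3/2}|R'(\theta)|\le c\,\epsilon^2. \tag{13}$$

The symbol $O(\epsilon^3)$ in Eq. (8) is understood in the same norm, which allows any power of the Cooper logarithm at $\theta=\pi$.

Since $w$ increases with $x$ and has mean $1$, we have $w\le4$ for $x\le\frac12$. If both $\mathbf n$ and $\mathbf n'$ have $x>\frac12$, then $\theta\le2\pi/3$ and $R$ is bounded. So $w^{1/2}\hat Rw^{1/2}$ has Hilbert–Schmidt norm $O(\epsilon^2)$, uniformly in $\omega$. It perturbs a rank-one operator with eigenvalue $G_S$. Therefore $\hat A_w$ has one eigenvalue

$$\mu=\bar A+O(\epsilon^3), \tag{14}$$

and all the others are $O(\epsilon^2)$.

Because $\chi$ is unbounded, we must still exclude modes arising from these small eigenvalues. Write the kernel as

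$$A^{(S)}=A_S+b(\mathbf n)+b(\mathbf n')+B(\mathbf n,\mathbf n'),\qquad b(\mathbf n)=R(\theta_{\mathbf n\hat{\mathbf q}})-R(0).$$

Let $d=|\mathbf n-\hat{\mathbf q}|$ and $d'=|\mathbf n'-\hat{\mathbf q}|$. Then $h\le4/d^2$.

For $d,d'\le1$, Eq. (13) gives $|b|\le c\epsilon^2d$ and $|B|\le c\epsilon^2\sqrt{dd'}$. For $d\le1$ it also gives $\int d\mathbf n'\,B^2\le c\epsilon^4d$, as one sees by integrating separately inside and outside the cap of radius $2d$ around $-\hat{\mathbf q}$. For $d,d'>1$, $h$ is bounded and $b$ and $B$ are square integrable. Consequently, for $k=1,2$ and uniformly in $\omega$,

$$\langle h|b|^k\rangle=O(\epsilon^{2k}),\qquad \big\langle\!\big\langle h(\mathbf n)h(\mathbf n')|B|^k\big\rangle\!\big\rangle=O(\epsilon^{2k}).$$

For a unit vector $\psi$ put $\beta=\langle h^{1/2}\psi\rangle$. The $k=2$ bounds give

$$(\psi,\chi\hat A_w\psi)=A_S|\beta|^2+O(\epsilon^2)|\beta|+O(\epsilon^2).$$

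If $G_S<0$, this is below $1$ for every $\psi$, and there is no undamped mode. If $G_S>0$, it is below $1$ on the hyperplane $\beta=0$. By (i), there is then exactly one mode for each $M$, and it satisfies $1/\chi=\mu$.

The $k=1$ bounds give $\bar A=A_S+O(\epsilon^2/\chi)$, so $1/\chi=A_S+O(\epsilon^3)$. With $s=\omega/qv_F$ we have $\chi=\frac s2\ln\frac{s+1}{s-1}$. Using Eq. (9), we find

$$s-1=2e^{-2}e^{-2/G_S}\,e^{\gamma_S}\,[1+O(\epsilon)],\qquad \gamma_S=\frac{2(Y_S+Z_S)}{G_S^2}. \tag{15}$$

The result of Ref. [1] lacks the factor $e^{\gamma_S}$. This factor depends only on ratios of scattering lengths, so it survives at arbitrarily low density.

**(iii)** *Special cases:* The matrix $\Sigma C$ is orthogonal for the weight $2S+1$, which implies $Z_0=2Y_0$. For the density mode this gives

$$\gamma_0=\frac3f\,\frac{\overline{a^2}}{\bar a^{\,2}}\ \ge\ \frac3f, \tag{16}$$

where bars denote averages over even $J$ with weight $2J+1$. For equal scattering lengths, $\gamma_S=2(N-3)$ in every spin channel. At $f=\frac12$ we recover the factors $e^6$ and $e^{-2}$ of Ref. [3]. At $f=\frac32$,

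$$\gamma_0=\frac{12(a_0^2+5a_2^2)}{(a_0+5a_2)^2},\qquad \gamma_1=\gamma_3=\frac{4(3a_2^2-a_0^2)}{(a_0+a_2)^2},\qquad \gamma_2=\frac{4(a_0^2+4a_0a_2-3a_2^2)}{(a_0-3a_2)^2}.$$

At $f=\frac52$ the exact sum rules (6) are

$$\begin{aligned}A_1&=-\tfrac13A_0-\tfrac{23}{21}A_2+\tfrac37A_4,\\ A_3&=-\tfrac13A_0+\tfrac{29}{42}A_2-\tfrac{19}{14}A_4,\\ A_5&=-\tfrac13A_0-\tfrac{25}{42}A_2-\tfrac1{14}A_4.\end{aligned} \tag{17}$$

Let $A\ne0$ and $A_0\le0$. If $A_2$ is the only positive even amplitude, then $A_3>0$. If $A_4$ is the only one, then $A_1>0$. If neither is positive, then $A_5>0$, and so is $A_1$ or $A_3$. If both are positive, they give $14$ modes. A spin-$\frac52$ liquid without density zero sound thus has at least $12$ undamped spin modes, at any coupling.

**(iv)** *Large spins:* Consider all spin-$f$ liquids with $A\ne0$ and no undamped density mode. Let $S_*(f)$ be the least possible value of the highest rank $S$ that propagates. Put

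$$\rho_*=(4/3)^{1/4}, \tag{18}$$

the nearest-neighbor distance of the triangular lattice of unit cell area. We shall prove that

$$\lim_{f\to\infty}\frac{S_*(f)^2}{2f+1}=\pi\rho_*^2=\frac{2\pi}{\sqrt3}. \tag{19}$$

Thus some mode with $S\gtrsim1.90\sqrt{2f+1}$ must propagate. Since only $(S_*+1)^2$ components have rank at most $S_*$, it also follows that the linear growth in Eq. (12) is optimal.

The reason is that $C$ becomes the planar Fourier transform, as exchange does in a Landau level. The limiting problem is the sign uncertainty problem of Cohn and Gonçalves [13], whose planar constant was recently shown to be $\rho_*$ [14]. We use their Poisson summation idea and adapt their compactness method. Linear programs with $6j$ symbols occur for spin codes [15], and a Krawtchouk analogue is solved in Ref. [16]. The step needed here is the passage between finite spin and the plane, in both directions.

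Let $\sigma=(\pi N)^{-1/2}$. Identify a vector $X$ with the radial function equal to $X_S$ on the annulus $S\sigma\le r<(S+1)\sigma$, and zero for $r\ge N\sigma$. This annulus has area $(2S+1)/N$. Hence $\|X\|=\int|X|\,d^2r$, and $C$ is the integral operator with kernel $K$.

On bounded sets of $r$ and $r'$, the terms of Eq. (3) are dominated by $c^k/k!^2$. They converge uniformly to those of the Bessel function $J_0(2\pi rr')$. This is the radial kernel of $\tilde u(\mathbf r)=\int e^{-2\pi i\mathbf r\cdot\mathbf r'}u(\mathbf r')\,d^2r'$.

We also need control at large $r$. Say that a smooth function has order $m$ if its $j$th derivative is $O((1+|r|)^{m-j})$ for every $j$, uniformly in $N$. Let $u(r)$ be even and of order $-3$, and let $u_N$ be its values at $r=(S+\frac12)\sigma$. Then

$$Cu_N\to\tilde u\ \text{ uniformly on bounded sets},\qquad |Cu_N|\le c\,(1+r)^{-4}, \tag{20}$$

with $c$ independent of $N$.

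The first statement follows from the kernel limit and $|K|\le1$. For the second, rewrite Eq. (4) as

$$Du=-\frac1{4\pi r}\,\Delta\!\left[r\Big(1-\frac{\pi r^2}N\Big)\Delta u\right],\qquad \Delta u(r)=\frac{u(r+\sigma/2)-u(r-\sigma/2)}{\sigma}.$$

The operator $\Delta$ is a local average of $d/dr$, so it lowers the order by one. The factor $r(1-\pi r^2/N)$ has order one on the relevant range $|r|\le(N+2)\sigma$. The function divided by $r$ is odd, so the quotient is smooth and even. Thus $D$ lowers the order by two, and $\|D^2u_N\|$ is bounded. Now $(\Lambda_S/N)^2|(Cu_N)_S|\le\|D^2u_N\|$ proves Eq. (20).

*Lower bound.* Suppose that for some $\rho<\rho_*$ and arbitrarily large $N$ there are vectors $A\ne0$ with $CA=-A$, $A_0\le0$, and $A\le0$ for $r\ge\rho$. Put $g_N=A/\|A\|$. Then $|g_N|\le1$ and $\int g_N=-g_N(0)\ge0$. Pass to a subsequence with a weak-$*$ limit $g$. This limit is radial, integrable, and nonpositive for $r\ge\rho$.

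For any radial Schwartz function $u$ we have $\int g_N(u_N+Cu_N)=0$. By Eq. (20), $\int g(u+\tilde u)=0$. Hence $\tilde g=-g$, and $g$ is continuous. For every $\rho'\ge\rho$ we have $\int_{r<\rho'}g_N\ge0$. Therefore $\int g\ge0$, that is, $g(0)\le0$.

The limit is not zero. If it were, then

$$\int_{r\ge\rho}|g_N|\le\int_{r<\rho}g_N\to0.$$

The identity $g_N=-Cg_N$ and the kernel limit would then give $g_N\to0$ pointwise for $r<\rho$. By dominated convergence $\|g_N\|\to0$, which contradicts $\|g_N\|=1$.

Now take any lattice of unit cell area whose nonzero vectors are all longer than $\rho$. Its dual is the same lattice turned by $90^\circ$. Choose a smooth, compactly supported radial function $\zeta$ with $\zeta\ge0$, $\tilde\zeta\ge0$ and $\int\zeta=1$. Put $\zeta_\tau(r)=\tau^{-2}\zeta(r/\tau)$.

The function $g_\tau=(g*\zeta_\tau)\tilde\zeta_\tau$ is Schwartz, with transform $-(g\tilde\zeta_\tau)*\zeta_\tau$. For small $\tau$ we have $g_\tau\le0\le\tilde g_\tau$ at all nonzero lattice points. Poisson summation gives

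$$\sum_{\mathbf r\ne0}|g_\tau(\mathbf r)|\le g_\tau(0)-\tilde g_\tau(0)\ \longrightarrow\ 2g(0)\le0.$$

So $g$ vanishes at every nonzero lattice point.

Apply this to the triangular lattice, stretched by a factor $\kappa$ along a shortest vector and compressed by $1/\kappa$ across it, for $1\le\kappa<\rho_*/\rho$. The radii $k\kappa\rho_*$, with $k=1,2,\dots$, cover all large values. Thus $g$ has compact support. Then $g=-\tilde g$ is also analytic, so $g=0$, a contradiction.

For all large $N$, therefore, $A$ is positive somewhere in $r\ge\rho$. By (i) that channel propagates, which gives the lower bound in Eq. (19).

*Upper bound.* We use the sharpness of the Cohn–Elkies bound [17] in the plane, proved with computer assistance in Ref. [18]. It provides a radial Schwartz function $\phi$ with

$$\phi(0)=\tilde\phi(0)>0,\qquad \tilde\phi\ge0,\qquad \phi(r)\le0\ \text{ for } r\ge\rho_*.$$

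Only this half of Eq. (19) depends on Ref. [18].

Fix $\kappa>1$ and put $u(r)=\phi(r/\kappa)-\eta(1+r^2)^{-3/2}$ with $\eta>0$. The transform of $(1+r^2)^{-3/2}$ is $2\pi e^{-2\pi r}$, which is smaller than $(1+r^2)^{-3/2}$ for $r\ge1$. Hence $u-\tilde u<0$ for $r\ge\kappa\rho_*$. At the origin,

$$u(0)-\tilde u(0)=(1-\kappa^2)\phi(0)+(2\pi-1)\eta,$$

which is negative for small $\eta$.

The vector $X=u_N-Cu_N$ satisfies $CX=-X$. For large $N$, Eq. (20) shows that $X_0<0$ and that $X_S<0$ whenever $(S+\frac12)\sigma\ge\kappa\rho_*$. On a bounded range this follows from uniform convergence. Beyond it, the negative $r^{-3}$ tail of $u$ dominates $Cu_N$.

Choose the scattering lengths so that $\lambda$ is a small positive multiple of $C\Sigma X$. This is allowed, since $CX=-X$ makes the odd entries of $C\Sigma X$ vanish. Then $G$ is a positive multiple of $X$. By (ii), this dilute gas has no density mode and no mode with $S+\frac12\ge\kappa\rho_*\sqrt{\pi N}$. Letting $\kappa\downarrow1$ completes the proof of Eq. (19).

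**(B)** *Weak magnetic fields:* Let $\omega_L>0$ be the Larmor frequency. We take $\hbar\omega_L/E_F\to0$ at fixed coupling, so that the splitting of the Fermi velocities is negligible. The equilibrium polarization is isotropic, and the precession term of Ref. [1] keeps its form for angle-dependent interactions. Eq. (1) then holds with

$$\xi=qv_Fx-M\Omega,\qquad \Omega=\frac{\omega_L}{1+F_0^{(1)}}. \tag{21}$$

Eqs. (10) and (11) and the counting rule are unchanged. Now $\chi<0$ when $\omega$ lies below the continuum.

**(v)** *Branches at any interaction strength:* Let $q>0$ and $q_M=|M|\Omega/v_F$. At either edge of the continuum, provided that edge has positive frequency, $|\chi|\to\infty$ and $\bar A\to A_S$.

If $A_S>0$, there is therefore a mode above the continuum whenever $qv_F>M\Omega$. When $qv_F\le M\Omega$ we have $\mathcal H\le0$, so there is none. If $A_S<0$ and $M<0$, there is a mode below the continuum for $q<q_M$, and its frequency tends to zero at $q_M$.

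The branches found in Ref. [1] thus persist at any coupling, with the sign of $A_S$ replacing that of $G_S$.

**(vi)** *Dispersion in the dilute limit:* The density $w$ is proportional to $1/(z-x)$, where $z=(\omega+M\Omega)/qv_F$. It is monotonic in $x$, so the proof of Eq. (14) applies uniformly in $z$. The outermost mode described in (v) obeys $1/\chi=\mu$. Inserting Eq. (8), we obtain

$$\left[\frac{\omega}{2qv_F}\ln\frac{z+1}{z-1}-1\right]^{-1}=G_S+Y_S\,\bar I(z)+Z_S\,\bar L(z)+O(\epsilon^3), \tag{22}$$

uniformly in $q$. Here

$$\bar I(z)=\sum_lI_l\left[\frac{Q_l(z)}{Q_0(z)}\right]^2,$$

where the $I_l$ are the Legendre coefficients of $I$ and the $Q_l$ are Legendre functions of the second kind. The function $\bar L$ is defined in the same way.

Beyond first order, the dispersion is no longer set by a single Landau parameter. The right side of Eq. (22) runs from $F_0^{(S)}$ at $q=0$ to $F^{(S)}(\theta=0)$ at the edge of the continuum.

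For $M<0$ and small $q$, second-order perturbation theory in $qv_Fx$ applied to $\mathcal H$ gives the form familiar for spin $\frac12$ [19]:

$$\omega=|M|\Omega\,(1+F_0^{(S)})\left[1+\frac13\,\frac{1+F_1^{(S)}/3}{F_0^{(S)}-F_1^{(S)}/3}\left(\frac{qv_F}{M\Omega}\right)^2+O(q^4)\right]. \tag{23}$$

The angular integrals of Eq. (8) give, up to $O(\epsilon^3)$,

$$\begin{aligned}F_0^{(S)}&=G_S+\tfrac23(1-\ln2)\,Y_S+\tfrac13(1+2\ln2)\,Z_S,\\ \tfrac13F_1^{(S)}&=\tfrac2{15}(2+\ln2)\,Y_S+\tfrac15(2\ln2-1)\,Z_S.\end{aligned} \tag{24}$$

The effective mass in $v_F$ is $m^*/m=1+F_1^{(0)}/3$.

*Determination of scattering lengths:* Having more modes than unknowns is not sufficient, as two examples show.

First, the $q=0$ frequencies give only the ratios $(1+F_0^{(S)})/(1+F_0^{(1)})$. For equal $a_J$, SU($N$) symmetry makes all of these equal to $1$, whatever the common value is.

Second, let $f\ge\frac32$, $a_0=(1-N/2)a$, and $a_J=a$ for $J>0$. Then

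$$G_S=-\frac{2k_Fa}{\pi}\,[1+(-1)^S]\qquad(S\ge1).$$

All odd-$S$ channels are blind to this interaction at first order.

On the other hand, *the parameters $G_1,\dots,G_{f+1/2}$ always determine all the $a_J$.* By linearity, it is enough to show that $G=0$ if $G_S=0$ for $1\le S\le N/2$.

In that case $CG=-G$ gives $\sum_S(2S+1)G_SK_{kS}=0$ for $1\le k\le N/2$. Also $\sum_S(2S+1)K_{kS}=0$ for $k\ge1$, by $C^2=1$. The $K_{kS}$ with $0\le k\le N/2$ span the polynomials in $\Lambda_S$ of degree at most $N/2$. So there is a constant $c$ such that every such polynomial $p$ satisfies

$$\sum_S(2S+1)\,G_S\,p(\Lambda_S)=c\sum_S(2S+1)\,p(\Lambda_S). \tag{25}$$

Take $p(\Lambda)=\Lambda\prod_{S>N/2}(\Lambda_S-\Lambda)$, which has degree $N/2$. The left side vanishes and the sum on the right is positive, so $c=0$. The vector $G$ is supported on at most $N/2$ points, and $p$ can take arbitrary values there. Hence $G=0$, and $\lambda=\frac12C\Sigma G=0$.

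It therefore suffices to measure one $q=0$ frequency for each $S=2,\dots,f+\frac12$, together with one threshold $q_M$ at known density and field. To first order these give $G_S-G_1$ and $G_1$. The map from the $\lambda_J$ to the data thus has an invertible linear part, and Eq. (24) supplies its quadratic part. Inverting it gives every $\lambda_J$ with an error $O(\epsilon^3)$, compared with $O(\epsilon^2)$ in the first-order theory. This uses $f+\frac12$ measurements, exactly as many as there are scattering lengths.

**References**

[1] S.-K. Yip and T.-L. Ho, Phys. Rev. A **59**, 4653 (1999); cond-mat/9810064.

[2] A. A. Abrikosov and I. M. Khalatnikov, Sov. Phys. JETP **6**, 888 (1958); E. M. Lifshitz and L. P. Pitaevskii, *Statistical Physics, Part 2*, §6.

[3] P.-L. Taillat and H. Kurkjian, arXiv:2607.07041. The functions $I$ and $L$ are their Eqs. (II.26) and (II.27).

[4] S.-K. Yip, B.-L. Huang and J.-S. Kao, Phys. Rev. A **89**, 043610 (2014); arXiv:1312.6765.

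[5] C. J. Pethick and A. Schwenk, arXiv:2409.16199.

[6] C. Wu, J.-P. Hu and S.-C. Zhang, Phys. Rev. Lett. **91**, 186402 (2003).

[7] N. D. Mermin, Phys. Rev. **159**, 161 (1967).

[8] D. M. Brink and G. R. Satchler, *Angular Momentum* (Oxford, 1968).

[9] R. Koekoek, P. A. Lesky and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues* (Springer, 2010), §9.2, with $\alpha=\beta=0$, $\gamma=-N$, $\delta=N$ and degrees $0,\dots,N-1$.

[10] L. D. Landau, Sov. Phys. JETP **8**, 70 (1959).

[11] G. Rosensteel and D. J. Rowe, Phys. Rev. C **67**, 014303 (2003).

[12] J. Bourgain, L. Clozel and J.-P. Kahane, Ann. Inst. Fourier **60**, 1215 (2010); F. Gonçalves, D. Oliveira e Silva and J. P. G. Ramos, *New sign uncertainty principles*, arXiv:2003.10771.

[13] H. Cohn and F. Gonçalves, Invent. Math. **217**, 799 (2019); arXiv:1712.04438.

[14] *Regularity and sharp constants in the Fourier sign uncertainty principle*, arXiv:2612.29909.

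[15] C. Bumgardner, arXiv:1205.4517; R. Okada, arXiv:2502.14165.

[16] A. Salmon, arXiv:2609.03736.

[17] H. Cohn and N. Elkies, Ann. Math. **157**, 689 (2003).

[18] OpenAI, *A sharp Fourier certificate for planar circle packing*, preprint (September 2026), github.com/openai/math.

[19] V. P. Silin, Sov. Phys. JETP **6**, 945 (1958); A. J. Leggett, J. Phys. C **3**, 448 (1970).
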